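\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\BB}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\vv}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\St}{\mathbf S}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Strong Feller Property and Gradient Estimates for Linear Equations with Arbitrary L\'evy Noise on Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient estimates, the strong Feller property and couplings are studied for linear SDEs on a separable Banach space, with no structural assumption on the driving L\'evy process. We prove that the Markov semigroup satisfies a uniform gradient estimate with polynomial blow-up in small time if and only if it satisfies such an estimate on the characters. This is an explicit condition on the symbol. For analytic drifts we derive the strong Feller property from a comparison between the number of jumps and the approximate rank of the drift semigroup. The comparison is exact for the heat equation on an interval with boundary noise or space-time white noise of pure jump type: according to an integral test on the L\'evy measure, either the semigroup is strong Feller and couples exponentially fast, or all its transition probabilities at any given time are mutually singular.
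\end{abstract}

\section{Introduction}

For a linear equation with Gaussian noise, the strong Feller property is equivalent to null controllability \cite{DZ}. For jump noise on $\R^d$, smoothing can be read off from the symbol by Fourier inversion \cite{HW,SSW}. If the drift is invertible, necessary and sufficient conditions for absolute continuity are known for all L\'evy measures \cite{BK,Si}.

In infinite dimensions, the strong Feller results known to us depend on a special structure of the noise. It may have a Gaussian component \cite{RW}, have independent coordinates in an eigenbasis of the drift \cite{PZ,JW}, or be a subordinated Wiener process \cite{Zh,Bo}. In the work of F.-Y. Wang and J. Wang \cite{WW}, the L\'evy measure is bounded below in terms of a quasi-invariant reference measure. For a class of scalar jump noises, the asymptotic strong Feller property is deduced from controllability in \cite{HR}. In the Schauder theory of \cite{LR}, a polynomial gradient bound is part of the hypotheses.

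The stated aim of \cite{WW} is to describe the regularity of the semigroup through the L\'evy measure alone. Its authors also expected the uniform gradient to be infinite for non-cylindrical noise. Here we give criteria which need no reference measure and apply equally to singular, atomic and finite-dimensional noise. They show in particular that this expectation fails, even in one of the models of \cite{WW}.

Let $(\BB,\|\cdot\|)$ be a non-zero real separable Banach space with dual $\BB'$, and let $A$ generate a $C_0$ semigroup $(T_t)_{t\ge0}$ on $\BB$. Let $L$ be a L\'evy process with symbol $\psi$, so that $\E\e^{\ii\la L_t,\xi\ra}=\e^{-t\psi(\xi)}$ for $\xi\in\BB'$. We consider
\begin{equation}\label{E}
\dd X_t=AX_t\,\dd t+\dd L_t,\qquad X_t^x=T_tx+\int_0^tT_{t-s}\,\dd L_s.
\end{equation}
We assume throughout that the stochastic integral exists in $\BB$. Its law $\mu_t$ is then infinitely divisible. Except in Theorem \ref{T2}, the process $L$ itself may be cylindrical. Put
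$$\Psi_t(\xi)=-\log|\hat\mu_t(\xi)|=\int_0^t\re\psi(T_s^*\xi)\,\dd s.$$
Let $P_tf(x)=\E f(X_t^x)$, with kernel $P_t(x,\cdot)$, and let
$$\omega_t(r)=\frac12\sup_{\|x-y\|\le r}\|P_t(x,\cdot)-P_t(y,\cdot)\|_{var},\qquad \|\nabla P_t\|_\infty=\sup_{r>0}\frac{2\omega_t(r)}r.$$
Both quantities are non-increasing in $t$, and $P_t$ is strong Feller if $\omega_t(0+)=0$. For the character $f=\e^{\ii\la\cdot,\xi\ra}$, the Lipschitz constant of $P_tf$ is $\|T_t^*\xi\|\e^{-\Psi_t(\xi)}$. Our first result, which has no further hypothesis on $\BB$, $A$ or $L$, says that these test functions are enough.

\begin{thm}\label{T1}
\begin{enumerate}
\item[$(1)$] The following statements are equivalent. Each is required to hold for all $t\in(0,1]$ and $\xi\in\BB'$, with its own positive constants $C,\gamma,q$.
\begin{enumerate}
\item[{\rm(a)}] $\|\nabla P_t\|_\infty\le Ct^{-\gamma}$.
\item[{\rm(b)}] $\|T_t^*\xi\|\,\e^{-\Psi_t(\xi)}\le Ct^{-\gamma}$.
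\item[{\rm(c)}] $\|T_t^*\xi\|\le Ct^{-\gamma}(1+\Psi_t(\xi))^q$.
\end{enumerate}
\item[$(2)$] Let $\gamma>0$. If for some $C,q>0$
\begin{equation}\label{O}
\|T_t^*\xi\|\le\e^{Ct^{-\gamma}}(1+\Psi_t(\xi))^q,\qquad t\in(0,1],\ \xi\in\BB',
\end{equation}
then $\|\nabla P_t\|_\infty\le\e^{C't^{-\gamma}}$ for some $C'>0$ and all $t\in(0,1]$. The converse holds when $L$ is $\alpha$-stable, for any $\alpha\in(0,2]$ and any spectral measure.
\end{enumerate}
\end{thm}

For Gaussian noise, \eqref{O} is the observability inequality dual to null controllability. So Theorem \ref{T1} extends a quantitative form of the Gaussian criterion to all L\'evy processes. In (1), the exponent we obtain in (a) is in general larger than the one in (b) or (c).

The next result reaches much weaker noise, whose symbol may grow more slowly than a logarithm. Let $L$ take values in $\BB$ and have L\'evy measure $\nu$. For $t,u>0$ define
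\begin{align*}
N(t,u)&=\inf\big\{\operatorname{rank}R:\ \|T_t-R\|\le\e^{-u}\big\},\\
M(t,u)&=\inf\Big\{\int_0^t\!\!\int_\BB\big(1\wedge\la T_sz,\xi\ra^2\big)\,\nu(\dd z)\,\dd s:\ \xi\in\BB',\ \|T_t^*\xi\|\ge\e^u\Big\}.
\end{align*}
At resolution $\e^{-u}$, the first quantity counts the directions which survive until time $t$. The second counts the jumps seen in the worst direction.

\begin{thm}\label{T2}
Assume that $(T_t)$ is analytic and that $A$ has a bounded inverse. Suppose that for some $u_0>1$ there is a measurable function $\tau$ on $[u_0,\infty)$ such that $u^{-1}\le\tau(u)\le1$ and
\begin{equation}\label{C}
\int_{u_0}^\infty\frac{\tau(u)}u\,\dd u<\infty,\qquad M(\tau(u),u)\ge100N(\tau(u),100u)+\log u,\quad u\ge u_0.
\end{equation}
\begin{enumerate}
\item[$(1)$] For every $t>0$ we have $\omega_t(0+)=0$. In particular, $P_t$ is strong Feller.
\item[$(2)$] If moreover $\inf_{\tau(u)\le t\le1}M(t,u)/(tu)\to\infty$ as $u\to\infty$, then $\|\nabla P_t\|_\infty<\infty$ for every $t>0$.
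\end{enumerate}
\end{thm}

Condition \eqref{C} is not necessary for every noise. In \cite{WW}, for instance, a single jump already smooths in infinitely many directions. For the basic parabolic models, however, it gives the exact answer.

Let $A=\partial_y^2$ on $[0,\pi/2]$, with the Neumann condition at $0$ and the Dirichlet condition at $\pi/2$. Its normalized eigenfunctions are $e_k(y)=2\pi^{-1/2}\cos ky$ for odd $k\ge1$. Take
$$\BB=\Big\{x=\sum_kx_ke_k:\ \|x\|^2=\sum_kk^{-2}x_k^2<\infty\Big\},$$
which contains $\delta_y=\sum_ke_k(y)e_k$. Let $\Pi\ne0$ be any L\'evy measure on $\R$. Let $\chi$ be either the unit mass on $J=\{0\}$, or Lebesgue measure on a non-degenerate closed interval $J\subset[0,\pi/2]$. Let $L$ have the jump $z\delta_y$ at time $s$ for each point $(s,y,z)$ of a Poisson random measure with intensity $\dd s\,\chi(\dd y)\,\Pi(\dd z)$, the jumps with $|z|\le1$ being compensated. Then \eqref{E} is the heat equation with a scalar L\'evy noise in the Neumann condition, or with L\'evy space-time white noise on $J$. Put
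$$m(u)=\int_\R(1\wedge\e^{2u}z^2)\,\Pi(\dd z).$$

\begin{thm}\label{T3}
For either of these two equations the following assertions hold.
\begin{enumerate}
\item[$(1)$] If
\begin{equation}\label{KO}
\int_1^\infty\frac{\dd u}{(u\,m(u))^{2/3}}<\infty,
\end{equation}
then $P_t$ is strong Feller for every $t>0$. Moreover, \eqref{R} below holds for every $\lambda'<1$, so the process has successful couplings.
\item[$(2)$] If \eqref{KO} fails, then $P_t(x,\cdot)$ and $P_t(x',\cdot)$ are mutually singular for all $t>0$ and all $x\ne x'$.
\item[$(3)$] $\|\nabla P_t\|_\infty<\infty$ for every $t>0$ if and only if $m(u)/u\to\infty$ as $u\to\infty$.
\end{enumerate}
\end{thm}

Thus the strong Feller property and the coupling property are both equivalent to \eqref{KO}. If $m(u)\asymp u^{1/2}(\log u)^b$, they hold exactly when $b>3/2$. Gamma noise has $m(u)\asymp u$, so it gives a strong Feller semigroup whose uniform gradient is infinite for small $t$. For comparison, the scalar equation with non-zero drift has absolutely continuous laws if and only if $m(u)\to\infty$, and densities in $C_b^\infty$ at all times if and only if $m(u)/u\to\infty$; see \cite{BK,NS}. The second threshold survives the passage to infinite dimensions, while the first does not.

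Finally, in each of these situations the coupling rate is almost the decay rate of the drift semigroup. This may be compared with the rate $\lambda_0\lambda/(\lambda_0+\lambda)$ obtained in \cite[Theorem 1.3]{WW} from a part of $\nu$ with finite mass $\lambda_0$.

\begin{prp}\label{P4}
Assume that $\omega_1(0+)=0$ and that $\|T_t\|\le c\e^{-\lambda t}$ for some $c,\lambda>0$ and all $t\ge0$. Then for each $\lambda'<\lambda$ there is $C>0$ such that
\begin{equation}\label{R}
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{var}\le C(1+\|x-y\|)\e^{-\lambda't},\qquad x,y\in\BB,\ t\ge0.
\end{equation}
\end{prp}

Section 2 sets up a general coupling scheme and proves Theorem \ref{T1} and Proposition \ref{P4}. Theorems \ref{T2} and \ref{T3} are proved in Sections 3 and 4. Section 5 applies Theorem \ref{T1} to the Hilbert space model of \cite{WW} and to null controllable systems. Constants $c,C$ may change from line to line.

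\section{Proofs of Theorem \ref{T1} and Proposition \ref{P4}}

We do not try to make two solutions meet in one step. In a short time interval we couple a finite-dimensional part of them approximately, and let the semigroup damp the rest. This makes their distance much smaller, so that a larger part can be coupled in the next, shorter interval. The scheme is a probabilistic counterpart of the Lebeau--Robbiano construction of null controls \cite{LeR}. It requires a finite-dimensional coupling estimate with mild dependence on the dimension.

We write $d_{TV}$ for half the variation distance of two laws. It is the least probability that two random variables with these laws differ. Put $c_0=\sup_{s\le1}\|T_s\|$. For general facts on infinitely divisible laws on $\BB$ we refer to \cite{Li}.

For $t\in(0,1]$ let $\nu_t$ be the L\'evy measure of $\mu_t$. Remove from $\mu_t$ the compound Poisson factor corresponding to $\{\|z\|>c_0\}$. The remaining law has a L\'evy measure with bounded support, and hence has all moments \cite{dA}. Let $\mu_t^0$ be its centered translate, and let $\Psi_t^0=-\log|\hat\mu_t^0|$. Since
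\begin{equation}\label{sk}
\mu_{t+s}=\mu_t*(\mu_s\circ T_t^{-1}),
\end{equation}
we have $\nu_t\le\nu_1$, and $\mu_t^0$ is a convolution factor of $\mu_1^0$. Therefore
\begin{equation}\label{tr}
\Psi_t\le\Psi_t^0+2\nu_1(\|z\|>c_0).
\end{equation}
By Jensen's inequality, every centered $Y$ whose law is a factor of $\mu_t^0$ satisfies
\begin{equation}\label{mo}
\E\|Y\|^2\le\sigma^2:=1+\int_\BB\|z\|^2\mu_1^0(\dd z).
\end{equation}
On an $n$-dimensional subspace $E\subset\BB$ we always use a Euclidean norm $|\cdot|$ with $\|v\|\le|v|\le\sqrt n\|v\|$, which exists by John's theorem. Its inner product is written $v\cdot\zeta$.

Let $\osc_r(f)=\sup_{\|x-y\|\le r}|f(x)-f(y)|$. We say that $\St(t;r,r',p)$ holds if
$$\osc_r(P_tf)\le p+\osc_{r'}(f)\quad\text{for all Borel }f:\BB\to[0,1].$$

\begin{lem}\label{L1}
\begin{enumerate}
\item[$(1)$] If $\St(t_j;r_j,r_{j+1},p_j)$ holds for all $j\ge0$, with $r_j\to0$ and $\sum_jt_j\le t$, then $\omega_t(r_0)\le\sum_jp_j$.
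\item[$(2)$] Let $s,\vv\in(0,1]$, $c_0r\le1$ and $\|T_\tau-R\|\le\vv^2$. Suppose that for every $\|x\|\le r$ there are random variables $Y,Y'$, whose common law is a centered factor of $\mu_s^0$, such that
$$\PP\big(\|R(T_sx+Y-Y')\|>\vv\big)\le p.$$
Then $\St(s+\tau;r,4\vv,p+2\sigma^2\vv^2)$ holds.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $f:\BB\to[0,1]$ is Lipschitz, the first $l$ steps give
$$\osc_{r_0}(P_tf)\le\sum_{j<l}p_j+r_l\operatorname{Lip}(f)\sup_{s\le t}\|T_s\|.$$
Let $l\to\infty$. Such functions determine the variation distance.

(2) By \eqref{sk} there is a random variable $V$, independent of $(Y,Y')$, such that $T_\tau Y+V$ and $T_\tau Y'+V$ both have law $\mu_{s+\tau}$. This couples $P_{s+\tau}(y+x,\cdot)$ and $P_{s+\tau}(y,\cdot)$ with difference $T_\tau(T_sx+Y-Y')$. By \eqref{mo}, $\|Y\|\vee\|Y'\|\le1/\vv$ except with probability $2\sigma^2\vv^2$. Outside the two exceptional events, the difference has norm at most $\vv+\vv^2(1+2/\vv)\le4\vv$.
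\end{proof}

The next lemma improves any modulus of continuity.

\begin{lem}\label{L2}
Let $t>0$, let $k\ge1$ be an integer, and put $c_1=\max_{0\le i<k}\|T_{it}\|$.
\begin{enumerate}
\item[$(1)$] $\omega_{kt}(\delta r)\le(2\omega_t(c_1r))^k+2^k\delta$ for all $r,\delta>0$.
\item[$(2)$] Suppose that $\omega_t(r)\le a(r/r_0)^\beta$ for all $r>0$, where $a\ge1$ and $\beta\in(0,1]$. If $k\beta\ge2$ and $kt\le1$, then $\|\nabla P_{kt}\|_\infty\le C/r_0$, with $C$ depending only on $a,k,c_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a Borel $f:\BB\to[0,1]$ and $x,y\in\BB$. Put $g(b)=P_{kt}f(y+bx)$ and $\Delta_\theta g=g(\cdot+\theta)-g$. By \eqref{sk}, $\mu_{kt}$ is the convolution of the measures $\mu_t\circ T_{it}^{-1}$, $0\le i<k$. Translation by $\theta T_{kt}x=T_{it}T_t(\theta T_{(k-1-i)t}x)$ changes the $i$-th of them by at most $2\omega_t(c_1\theta\|x\|)$ in variation. Applying one difference to each factor, we get
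\begin{equation}\label{kd}
\|\Delta_\theta^kg\|_\infty\le\tfrac12\big(2\omega_t(c_1\theta\|x\|)\big)^k,\qquad\theta>0.
\end{equation}

For (1), let $\|x\|\le r$ and average over $\theta\in[0,1]$. Then $g$ differs by at most $\frac12(2\omega_t(c_1r))^k$ from the function
$$b\mapsto\sum_{i=1}^k(-1)^{i+1}\binom ki\int_0^1g(b+i\theta)\,\dd\theta,$$
whose Lipschitz constant is at most $2^k$. This gives the required bound on $|g(\delta)-g(0)|$.

For (2), let $\|x\|=1$. The right side of \eqref{kd} is at most $(2a)^k(1\wedge c_0\theta/r_0)^2$. Marchaud's inequality \cite[Chapter 2, Theorem 8.1]{DL} yields
$$|g(\delta)-g(0)|\le C_k\delta\int_\delta^\infty\theta^{-2}\sup_{0<\theta'\le\theta}\|\Delta_{\theta'}^kg\|_\infty\,\dd\theta\le\frac{C\delta}{r_0}.\qedhere$$
\end{proof}

The following lemma replaces Fourier inversion. Its bound is polynomial in the dimension. The use of entropy increments to control translates comes from the theory of random walks on groups; see \cite{EK,BDKY}.

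\begin{lem}\label{L3}
Let $Y$ be infinitely divisible on a Euclidean space $E$ of dimension $n\ge1$, with $\E|Y|^2<\infty$, and let $\Psi(\zeta)=-\log|\E\e^{\ii\zeta\cdot Y}|$. Let $Z$ be independent of $Y$ with law $\mathcal N(0,\eta^2I/n)$. Let $m\ge1$ be an integer, and let $h\in E$ satisfy $|h\cdot\zeta|\le b$ whenever $\Psi(\zeta)\le m$. Then
$$d_{TV}(Y+Z+h,Y+Z)\le b+2\Big(\frac nm\log\big(1+\eta^{-2}\E|Y|^2\big)\Big)^{1/2}.$$
\end{lem}

\begin{proof}
Write $Y=Y_1+\dots+Y_m$ in law, with i.i.d.\ summands. Let $p_k$ be the density of $Z+Y_1+\dots+Y_k$, and let $H_k=-\int p_k\log p_k$. Gaussian laws maximize entropy for a given second moment, so
$$H_m-H_0\le H:=\frac n2\log\big(1+\eta^{-2}\E|Y|^2\big).$$
Choose $k<m$ with $H_{k+1}-H_k\le H/m$. This increment is the expected relative entropy of $p_k(\cdot-Y_1)$ with respect to $p_{k+1}$. Let $\varpi$ be the probability measure whose density is the squared modulus of the unitary Fourier transform of $\sqrt{p_k}$.

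Relative entropy dominates the squared $L^2$ distance of the square roots, and a mean square distance is minimized at the mean. Hence
\begin{align*}
\frac Hm&\ge\E\big\|\sqrt{p_k}(\cdot-Y_1)-\sqrt{p_{k+1}}\big\|_2^2\ge1-\big\|\E\sqrt{p_k}(\cdot-Y_1)\big\|_2^2\\
&=\int(1-\e^{-2\Psi/m})\,\dd\varpi\ge\tfrac12\varpi(\Psi>m).
\end{align*}
By Plancherel's theorem,
$$\|\sqrt{p_k}(\cdot-h)-\sqrt{p_k}\|_2^2=\int|\e^{\ii h\cdot\zeta}-1|^2\varpi(\dd\zeta)\le b^2+\frac{8H}m.$$
It remains to note that $d_{TV}$ is at most the $L^2$ distance of the square roots, and that it does not increase when $Y_{k+1}+\dots+Y_m$ is added.
\end{proof}

For the proof of Theorem \ref{T1}, suppose that for some $q\ge1$ and some function $K\ge1$
\begin{equation}\label{OK}
\|T_t^*\xi\|\le K(t)(1+\Psi_t^0(\xi))^q,\qquad t\in(0,1],\ \xi\in\BB'.
\end{equation}
This inequality already forces $T_t$ to be close to operators of small rank.

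\begin{lem}\label{L4}
Assume \eqref{OK}. For $t\in(0,1]$ and integers $k,n\ge1$ there is an operator $R$ of rank at most $kn$ such that $\|T_{(k+1)t}-R\|\le(2^q\sigma K(t))^{k+1}n^{-k/2}$.
\end{lem}

\begin{proof}
Let $Y$ have law $\mu_t^0$. Since $\Psi_t^0(\xi)\le\frac12\E\la Y,\xi\ra^2$, rescaling $\xi$ in \eqref{OK} gives
$$\|T_t^*\xi\|\le2^qK(t)\|\la Y,\xi\ra\|_{L^2}.$$
Let $\mathscr H$ be the closure of $\{\la Y,\xi\ra:\xi\in\BB'\}$ in $L^2(\PP)$. By the Riesz theorem there is a linear map $W:\BB\to\mathscr H$ with $\|W\|\le2^qK(t)$ and $\la T_tx,\xi\ra=\E[(Wx)\la Y,\xi\ra]$. Thus $T_t=VW$, where $V:\mathscr H\to\BB$ is given by $Vf=\E[fY]$ and has norm at most $\sigma$.

The operator $G=WV$ on $\mathscr H$ is $f\mapsto\E[f\,W(Y)]$. By Bessel's inequality, its Hilbert--Schmidt norm is at most $(\E\|W(Y)\|_{\mathscr H}^2)^{1/2}\le a:=2^q\sigma K(t)$. So there is $G_n$ of rank at most $n$ with $\|G-G_n\|\le an^{-1/2}$. Since $T_{(k+1)t}=VG^kW$, we can take $R=V(G^k-(G-G_n)^k)W$.
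\end{proof}

\begin{prp}\label{P5}
Assume \eqref{OK}, and put $K_*(t)=\sup_{j\ge0}K\big(t/(j+1)^2\big)^{2^{-j}}$. There are $c\in(0,1)$ and $C>0$ such that $\|\nabla P_t\|_\infty\le CK_*(ct)^{32q}$ for $t\in(0,1]$.
\end{prp}

\begin{proof}
Let $\beta=1/(32q)$ and fix an integer $k$ with $(k-2)\beta\ge5$. We claim that for some $r_*\in(0,1)$
\begin{equation}\label{st1}
\St\big((k+2)\tau;r,r^2,r^\beta\big)\quad\text{holds if }\ r\le r_*,\ \ (k+2)\tau\le1,\ \ K(\tau)\le r^{-\beta}.
\end{equation}

Put $\vv=r^2/4$. For small $r$ we have $2^q\sigma K(\tau)\le r^{-2\beta}$. Lemma \ref{L4} with $n=\lceil r^{-6\beta}\rceil$ gives an operator $R$ with
$$\|T_{(k+1)\tau}-R\|\le r^{(k-2)\beta}\le r^5\le\vv^2,$$
whose range $E$ has dimension at most $Cr^{-6\beta}$. We verify the hypothesis of Lemma \ref{L1}(2), which is trivial if $R=0$.

Let $Y$ have law $\mu_\tau^0$, so that $\E|RY|^2\le Cr^{-6\beta}$. Let $\|x\|\le r$, $h=RT_\tau x$ and $m=\lceil r^{-16\beta}\rceil$. For $\zeta\in E$ define $\xi\in\BB'$ by $\la y,\xi\ra=\zeta\cdot Ry$. Then $-\log|\E\e^{\ii\zeta\cdot RY}|=\Psi_\tau^0(\xi)$. If this number is at most $m$, then \eqref{OK} gives
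$$|h\cdot\zeta|\le r\|T_\tau^*\xi\|\le Cr^{1/2-\beta}.$$
Apply Lemma \ref{L3} to $RY$ with $\eta=\vv^2$. We obtain a coupling of two copies $(Y,Z)$ and $(Y',Z')$ such that $RY+Z+h=RY'+Z'$, except with probability
$$Cr^{1/2-\beta}+Cr^{5\beta}\sqrt{\log(1/r)}.$$
Also $|Z|+|Z'|\le\vv$ except with probability $8\vv^2$. For small $r$, Lemma \ref{L1}(2) now gives \eqref{st1}.

Let $l=\lceil2/\beta\rceil$ and $t\le1/l$. Put $\tau_j=t/(2(k+2)(j+1)^2)$ and $r_0=r_*K_*(\tau_0)^{-1/\beta}$. We may assume that $K_*(\tau_0)<\infty$ and $r_*^\beta\le1/2$. For $r\le r_0$, \eqref{st1} applies to each pair $(\tau_j,r^{2^j})$. Hence Lemma \ref{L1}(1) gives
$$\omega_t(r)\le\sum_{j\ge0}r^{\beta2^j}\le2r^\beta.$$
So $\omega_t(r)\le2(r/r_0)^\beta$ for all $r>0$, and Lemma \ref{L2}(2) yields $\|\nabla P_{lt}\|_\infty\le C/r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) Testing with the functions $\cos(\la\cdot,\xi\ra+\theta)$ gives
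\begin{equation}\label{ch}
\|T_t^*\xi\|\e^{-\Psi_t(\xi)}\le\|\nabla P_t\|_\infty,
\end{equation}
so (a) implies (b).

Assume (b), and let $k=\lfloor\Psi_t(\xi)\rfloor+1$. Since $\Psi_t(\xi)=\sum_{i<k}\Psi_{t/k}(T_{it/k}^*\xi)$, one of the summands is at most $1$. For that index $i$, (b) gives
$$\|T_t^*\xi\|\le c_0\|T_{t/k}^*T_{it/k}^*\xi\|\le c_0\e C(k/t)^\gamma.$$
This is (c) with $q=\gamma$.

If (c) holds, then \eqref{tr} gives \eqref{OK} with $K(t)=C't^{-\gamma}$ and some $q\ge1$. In this case $K_*(t)\le C''t^{-\gamma}$, and (a) follows from Proposition \ref{P5}.

(2) If $K(t)=\e^{Ct^{-\gamma}}$, then $K_*(t)\le\e^{C't^{-\gamma}}$, so Proposition \ref{P5} applies again. For $\alpha$-stable noise, $\Psi_t$ is homogeneous of degree $\alpha$. Rescaling $\xi$ in \eqref{ch} then gives $\|T_t^*\xi\|\le\e\|\nabla P_t\|_\infty\Psi_t(\xi)^{1/\alpha}$, which proves the converse.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
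Fix $\vv\in(0,1/2)$ and choose $r>0$ with $2\omega_1(cr)\le\e^{-\lambda/\vv}$. For $t\ge2$ let $k=\lceil\vv t\rceil$. Use the same noise for both solutions until time $t-k$, and then apply Lemma \ref{L2}(1). This gives
$$\omega_t(\rho)\le\omega_k\big(c\e^{-\lambda(t-k)}\rho\big)\le\e^{-\lambda t}+2^kc\,\e^{-\lambda(t-k)}\rho/r,\qquad\rho>0.$$
It suffices to take $\vv(\lambda+\log2)\le\lambda-\lambda'$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

At resolution $\e^{-u}$, Lemma \ref{L3} asks for about $nu$ jumps in dimension $n$. To remove the factor $u$ we move the jump times, as is done in finite dimensions in \cite{NS,BK,Si}. We must then show that a constant multiple of $n$ random vectors suffices to represent a given vector with controlled coefficients. The log-determinant potential used for this is familiar from least squares estimation; see \cite{LW}.

\begin{lem}\label{L6}
Let $\{v_i\}$ be a Poisson process with finite intensity $\mathsf n$ on a Euclidean space $E$ of dimension $n$, with $\int|v|^2\mathsf n(\dd v)\le S$. Let $\Lambda\ge1$, $\eta>0$, $M\ge0$ and $h\in E$. Assume that
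$$\int\big(1\wedge(v\cdot\zeta)^2\big)\,\mathsf n(\dd v)\ge M\quad\text{whenever }|\zeta|\le1/\eta\text{ and }h\cdot\zeta=1.$$
Then, except with probability
$$\frac1\Lambda+\exp\Big[\frac{n\log(1+\Lambda S/\eta^2)}{\log(1+\Lambda^2)}-\frac M2\Big],$$
there are numbers $a_i$, depending measurably on the process, such that $\sum_ia_i^2\le\Lambda^2$ and $|h-\sum_ia_iv_i|\le\eta\Lambda$.
\end{lem}

\begin{proof}
Give the points independent uniform labels in $[0,1]$. Let $Q_\theta=\eta^2I+\sum v_i\otimes v_i$, where the sum is over the points with label at most $\theta$. Put
$$D_\theta=\frac{\log\det(\eta^{-2}Q_\theta)}{\log(1+\Lambda^2)},\qquad\vartheta=\inf\{\theta\in[0,1]:\ h\cdot Q_\theta^{-1}h<\Lambda^2\},$$
with $\inf\emptyset=\infty$.

Let $\theta<\vartheta$ and $Q=Q_\theta$. The vector $\zeta=Q^{-1}h/(h\cdot Q^{-1}h)$ satisfies $h\cdot\zeta=1$ and $\eta^2|\zeta|^2\le\zeta\cdot Q\zeta\le\Lambda^{-2}$. By the Cauchy--Schwarz inequality and concavity, adding a point $v$ increases $\log\det Q$ by
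$$\log(1+v\cdot Q^{-1}v)\ge\log\big(1+\Lambda^2(v\cdot\zeta)^2\big)\ge\big(1\wedge(v\cdot\zeta)^2\big)\log(1+\Lambda^2).$$
Since $1-\e^{-a}\ge a/2$ on $[0,1]$, the process $\exp[-D_{\theta\wedge\vartheta}+M(\theta\wedge\vartheta)/2]$ is a supermartingale. Therefore
$$\E\big[\e^{-D_1};\vartheta>1\big]\le\e^{-M/2}.$$
Except with probability $1/\Lambda$ we have $\sum|v_i|^2\le\Lambda S$, and then $\det(\eta^{-2}Q_1)\le(1+\Lambda S/\eta^2)^n$. This bounds $\PP(\vartheta>1)$ by the stated quantity.

On $\{\vartheta\le1\}$ put $w=Q_1^{-1}h$ and $a_i=v_i\cdot w$. Then $h=\sum a_iv_i+\eta^2w$ and $\sum a_i^2+\eta^2|w|^2=h\cdot w<\Lambda^2$.
\end{proof}

\begin{prp}\label{P7}
Assume that $(T_t)$ is analytic and that $A^{-1}$ is bounded. There are $u_*,C>0$ with the following property. If $u\ge u_*$, $u^{-1}\le\tau\le s\le1/4$ and $M(s,u)\ge100N(\tau,100u)$, then
$$\St\Big(3s+\tau;\ \e^{-22u},\ \e^{-33u},\ C\big(\e^{-u}+\e^{-M(s,u)/4}\big)\Big)\quad\text{holds.}$$
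\end{prp}

\begin{proof}
Put $\Lambda=\e^u$, $r=\Lambda^{-22}$ and $M=M(s,u)$. Choose $R$ of rank $n=N(\tau,100u)$ with $\|T_\tau-R\|\le\Lambda^{-100}$, and let $E$ be its range.

\emph{Step 1: moment bounds.} The small jump part of $L$ has a second moment, so
$$\int_{\|z\|\le1}\la z,\xi\ra^2\nu(\dd z)\le C\|\xi\|^2,\qquad\xi\in\BB'.$$
By analyticity, $\|T_s\|\ge\|T_1\|/c_0>0$. It follows that $n\le M\le C\Lambda^2$. For an operator $G:\BB\to E\subset\BB$, summation over an orthonormal basis of $E$ gives $\int_{\|z\|\le1}|Gz|^2\nu(\dd z)\le Cn^2\|G\|^2$. Since $\|A^jT_\theta\|\le C\theta^{-j}$, we obtain for large $u$
\begin{equation}\label{m2}
\int_{\|z\|\le1}|RA^jT_\theta z|^2\nu(\dd z)\le\Lambda^5,\qquad j=1,2,\quad\theta\in[s,3s].
\end{equation}

\emph{Step 2: representation of the shift.} Fix $\|x\|\le r$. Put
$$\kappa=\Lambda^2r,\qquad h=\kappa^{-1}RT_{3s}x,\qquad v(\theta,z)=RAT_{s+\theta}z.$$
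For $\zeta\in E$ define $\xi\in\BB'$ by $\la y,\xi\ra=\zeta\cdot RAT_sy$. Then $\zeta\cdot v(\theta,z)=\la T_\theta z,\xi\ra$, and for large $u$
$$h\cdot\zeta=\kappa^{-1}\la T_sA^{-1}x,T_s^*\xi\ra\le\Lambda^{-1}\|T_s^*\xi\|.$$
So $h\cdot\zeta=1$ implies
$$\int_0^s\!\!\int_\BB\big(1\wedge(\zeta\cdot v(\theta,z))^2\big)\,\nu(\dd z)\,\dd\theta\ge M.$$
Restrict this integral to $\{\delta<\|z\|\le1\}$. The result is continuous in $\zeta$ and increases as $\delta\downarrow0$. By compactness, for some $\delta>0$ it is at least $M-\nu(\|z\|>1)-1$ on the whole set $\{|\zeta|\le1/r,\ h\cdot\zeta=1\}$.

Let $\{(\theta_i,z_i)\}$ be a Poisson process on $[0,s]\times\{\delta<\|z\|\le1\}$ with intensity $\dd\theta\,\nu(\dd z)$. Put $v_i=v(\theta_i,z_i)$, $\rho=\Lambda^4r\le s$ and
$$w_i=\int_0^\rho|RA^2T_{s+\theta_i+\theta}z_i|\,\dd\theta.$$
By \eqref{m2}, $\E\sum w_i^2\le\rho^2\Lambda^5$. Apply Lemma \ref{L6} with $\eta=r$ and $S=\Lambda^5$. The ratio of the logarithms there is at most $25$, and $25n\le M/4$. Hence, except with probability $2/\Lambda+C\e^{-M/4}$,
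\begin{equation}\label{G}
\sum_ia_i^2\le\Lambda^2,\qquad\Big|h-\sum_ia_iv_i\Big|\le r\Lambda,\qquad\sum_iw_i^2\le\rho^2\Lambda^6.
\end{equation}

\emph{Step 3: moving the times.} Let $U_i$ be i.i.d.\ with density $2\sin^2(\pi y)$ on $[0,1]$, independent of the Poisson process. The points $(s+\theta_i+\rho U_i,z_i)$ form a Poisson process with intensity at most $1_{[0,3s]}\,\dd\theta\,\nu(\dd z)$. Thus
$$Y=\sum_iT_{s+\theta_i+\rho U_i}z_i-\E\sum_iT_{s+\theta_i+\rho U_i}z_i$$
has a law which is a centered factor of $\mu_{3s}^0$.

Condition on $\{(\theta_i,z_i)\}$. The derivative in direction $b$ of the square root of the density of $U=(U_i)$ has $L^2$ norm $\pi|b|$. Therefore $d_{TV}(U+b,U)\le\pi|b|$, whatever the number of points. On the event \eqref{G}, we can thus couple $U$ with a copy $U'$ so that $U'=U+\kappa a/\rho$, except with probability $\pi\kappa\Lambda/\rho=\pi/\Lambda$. Off this event take $U'=U$. Define $Y'$ as $Y$, with $U'$ in place of $U$.

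When the coupling succeeds, $\rho U_i$ and $\rho U_i'$ lie in $[0,\rho]$ and differ by $\kappa a_i$. On $[0,\rho]$, the derivative of $\theta\mapsto RT_{s+\theta_i+\theta}z_i$ differs from $v_i$ by at most $w_i$. Consequently
$$|R(T_{3s}x+Y-Y')|\le\kappa\Big|h-\sum_ia_iv_i\Big|+\kappa\sum_i|a_i|w_i\le\kappa r\Lambda+\kappa\rho\Lambda^4\le2\Lambda^{-34}.$$
Lemma \ref{L1}(2) with $\vv=\Lambda^{-33}/4$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) We have
$$\int_{u_0}^\infty\frac{\tau(u)}u\,\dd u=\int_{u_0}^{3u_0/2}\sum_{j\ge0}\tau\big((3/2)^ja\big)\frac{\dd a}a.$$
So there is a sequence $u_j=(3/2)^ja$ with $\sum_j\tau(u_j)<\infty$. For large $j$, apply Proposition \ref{P7} with $u=u_j$ and $s=\tau=\tau(u_j)$. Given $t>0$, Lemma \ref{L1}(1) shows that for large $j$
$$\omega_t(\e^{-22u_j})\le C\sum_{i\ge j}\big(\e^{-u_i}+u_i^{-1/4}\big).$$
The right side tends to zero.

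(2) Replacing $\xi$ by $T_s^*\xi$ in the definition shows that $M(t+s,u)\ge M(t,u)$. Fix a small $t>0$ and a large $j$. For $i\ge j$ we may therefore apply Proposition \ref{P7} with $u=u_i$, $\tau=\tau(u_i)$ and
$$s=s_i:=\tau(u_i)\vee\frac t{(i-j+1)^2}.$$
If $j$ is large, the total time is at most $9t$, and the additional hypothesis gives $M(s_i,u_i)\ge4(i-j+1)u_j$ for all $i\ge j$. Hence $\omega_{9t}(\e^{-22u_j})\le C\e^{-u_j}$ for all large $j$. By monotonicity in $r$, we get $\omega_{9t}(r)\le C(t)r^{1/33}$ for all $r>0$. Apply Lemma \ref{L2}(2) with $k=66$. Since $t$ can be arbitrarily small, the assertion follows.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We identify $\BB'$ with the space of functions $\xi=\sum\xi_ke_k$ such that $\|\xi\|^2=\sum k^2\xi_k^2<\infty$, and we write $T_s$ for $T_s^*$. Then $\la\delta_y,\xi\ra=\xi(y)$. Truncation of the eigenfunction expansion gives
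\begin{equation}\label{N}
N(t,u)\le\sqrt{u/t}.
\end{equation}

\subsection{Assertions (1) and (3)}

We use two known facts. First, for $t\in(0,1]$ the functions $\e^{-k^2s}$ have a biorthogonal family in $L^2(0,t)$ with norms at most $\e^{C/t+Ck}$; see \cite[Theorem 1.5]{BBGO}. Since $\inf_k\sup_J|e_k|>0$, this gives
\begin{equation}\label{ob}
\|T_t\xi\|\le\e^{C/t}\sup_{s\in[0,t],\,y\in J}|T_s\xi(y)|,\qquad t\in(0,1],\ \xi\in\BB'.
\end{equation}

Second, let $I\subset\R$ be an interval. Let $F$ be holomorphic with $|F|\le D$ on the disc of radius $|I|$ about the midpoint of $I$. For measurable $I'\subset I$ with $|I'|\ge|I|/2$,
\begin{equation}\label{ps}
\sup_I|F|\le CD^{1-\theta}\big(\sup_{I'}|F|\big)^\theta,
\end{equation}
where $C>0$ and $\theta\in(0,1)$ are absolute constants. This is a form of the two-constants theorem; see \cite{AE}.

The next lemma follows the telescoping method of \cite{AEWZ}. We give the proof because the constants must be uniform.

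\begin{lem}\label{L8}
There are $c,C>0$ such that for all $t\in(0,1]$ and $\xi\in\BB'$ the set
$$\big\{(s,y)\in[0,t]\times J:\ |T_s\xi(y)|\ge\e^{-C/t}\|T_t\xi\|\big\}$$
has $\dd s\,\chi(\dd y)$-measure at least $ct$.
\end{lem}

\begin{proof}
Fix $b\in(1-\theta^2,1)$ and put $c=(1-b)/16$. For $\xi\ne0$ and $\eta>0$ let
$$S=\big\{s\in[0,t]:\ \chi(|T_s\xi|\ge\eta)\ge\chi(J)/2\big\}.$$
It suffices to show that $|S|<ct$ implies $\|T_t\xi\|\le\e^{C/t}\eta$.

By the weak type inequality for the one-sided maximal function, there is $s_*\in[0,t/2]$ such that $|S\cap[s_*,s_*+r]|\le4cr$ for all $r>0$. Put
$$s_j=s_*+b^jt/2,\qquad\ell_j=(s_j-s_{j+1})/2,\qquad I_j=[s_j-\ell_j,s_j],\qquad a_j=\|T_{s_j}\xi\|.$$
Then $|S\cap I_j|\le\ell_j/2$. The eigenfunction expansion shows that $T_s\xi(y)$ is holomorphic in $(s,y)$, and bounded by $D_j=C\e^{2/\ell_j}a_{j+1}$, for $\re s>s_{j+1}+\ell_j/2$ and $|\operatorname{Im}y|<2$.

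For $s\in I_j\setminus S$, \eqref{ps} in the variable $y$ gives $\sup_J|T_s\xi|\le CD_j^{1-\theta}\eta^\theta$. This bound is immediate when $J=\{0\}$. Now apply \eqref{ps} in the variable $s$, and then \eqref{ob} on $I_j$. We obtain
$$a_j\le\e^{C/\ell_j}a_{j+1}^{1-\theta^2}\eta^{\theta^2}.$$
The $a_j$ are bounded, so iteration gives
$$\log(a_0/\eta)\le C\sum_{j\ge0}(1-\theta^2)^j/\ell_j\le C'/t.$$
Finally, $\|T_t\xi\|\le a_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (1) and (3)]
By Lemma \ref{L8}, for large $u$
\begin{equation}\label{M}
M(t,u)\ge ct\,m(u-C/t)\ge ct\,m(u/2),\qquad u^{-1/2}\le t\le1.
\end{equation}
Assume \eqref{KO}, and put
$$\tau(u)=C_1u^{1/3}m(u/2)^{-2/3}+u^{-1/2}.$$
Then $\tau(u)/u$ is integrable at infinity. Since $m$ is non-decreasing, \eqref{KO} also gives $\tau(u)\to0$. By \eqref{M},
$$M(\tau(u),u)\ge cC_1^{3/2}\sqrt{u/\tau(u)}.$$
In view of \eqref{N}, condition \eqref{C} holds if $C_1$ is large. Assertion (1) follows from Theorem \ref{T2}(1) and Proposition \ref{P4}.

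If $m(u)/u\to\infty$, then \eqref{KO} holds, and \eqref{M} allows us to apply Theorem \ref{T2}(2). Conversely, \eqref{ch} with $\xi=\e^ue_1$ gives
$$\|\nabla P_t\|_\infty\ge\sup_{u>0}\e^{u-t-Ct\,m(u)}.$$
This is infinite for small $t$ if $\liminf_{u\to\infty}m(u)/u<\infty$.
\end{proof}

\subsection{Assertion (2)}

We prove a stronger statement: the terminal value determines the whole past.

\begin{thm}\label{T9}
Assume that \eqref{KO} fails, and let $t>0$. Let $X$ and $X'$ be solutions driven by two copies of the Poisson random measure, with any joint law. Then almost surely on $\{X_t=X_t'\}$ we have $X_s=X_s'$ for all $s\in[0,t]$.
\end{thm}

The idea is that a solution of the heat equation can decay quickly only if it has many sign changes, whereas each jump creates only a bounded number of them.

Regard $\sum x_ke_k\in\BB$ as a distribution on the circle $\TT=\R/2\pi\mathbb Z$. Then $T_s$ is the restriction of the heat semigroup on $\TT$. The element $\delta_y\in\BB$ becomes a combination of at most four point masses, located at $\pm y$ and $\pi\pm y$.

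Consider measures $G$ on $\TT$ which are the sum of a continuous function and finitely many point masses. The sign of $G$ at $y$ is the sign of $G(\{y\})$ if this mass is non-zero, and the sign of the function otherwise. Write $G\in\mathscr S_n$ if there are no $2n+2$ cyclically ordered points at which $G$ is alternately strictly positive and strictly negative. We need three facts.
\begin{enumerate}
\item[(S1)] Real trigonometric polynomials of degree at most $n$ belong to $\mathscr S_n$. Adding a point mass maps $\mathscr S_n$ into $\mathscr S_{n+1}$.
\item[(S2)] $T_s\mathscr S_n\subset\mathscr S_n$. For continuous functions this is the theorem of Sturm and P\'olya \cite{Po}. In general, cut the function off near the atoms, replace the atoms by narrow bumps, and pass to the limit.
\item[(S3)] A continuous function in $\mathscr S_n$ which is orthogonal to all trigonometric polynomials of degree at most $n$ is zero. This is the Sturm--Hurwitz theorem.
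\end{enumerate}

\begin{lem}\label{L10}
Let $g\in\mathscr S_n$ be a continuous function, let $b>0$, and let $(b_i,y_i)\in[0,b)\times\TT$ for $1\le i\le k$. There is a real trigonometric polynomial $f\ne0$ of degree at most $n+k$ such that $g\,T_bf\ge0$ on $\TT$ and $T_{b_i}f(y_i)=0$ for all $i$.
\end{lem}

\begin{proof}
Let $\mathscr V$ be the space of real trigonometric polynomials of degree at most $n+k$ which satisfy the $k$ linear conditions. It is non-zero, so we may assume $g\ne0$. For small $\vv>0$, consider the functionals
$$f\mapsto\operatorname{sgn}g(y)\,T_bf(y),\qquad|g(y)|\ge\vv,$$
on $\mathscr V$. Their convex hull is compact. We claim that it does not contain $0$.

Otherwise there are a non-zero finitely supported measure $G_0\in\mathscr S_n$ and point masses $G_i$ at $y_i$ such that $G=T_bG_0+\sum_iT_{b_i}G_i$ annihilates all trigonometric polynomials of degree at most $n+k$. By (S1) and (S2), $T_1G\in\mathscr S_{n+k}$. So $G=0$ by (S3).

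However, heat kernels with distinct pairs (time, centre) are linearly independent. To see this, factor out the injective operator $T_s$ with the smallest time $s$, and compare the atomic and smooth parts. Since all $b_i<b$, we get $G_0=0$, a contradiction.

By separation there is $f_\vv\in\mathscr V$ of norm one with $g\,T_bf_\vv>0$ on $\{|g|\ge\vv\}$. Take a limit point as $\vv\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T9}]
\emph{Step 1: choice of scales.} Since $m$ is non-decreasing, the failure of \eqref{KO} gives $\sum_j2^{j/3}m(2^{j+1})^{-2/3}=\infty$. Choose $\tau_j\in(0,1]$ such that
$$\tau_j\le2^{j/3}m(2^{j+1})^{-2/3},\qquad\tau_j\to0,\qquad\sum_j\tau_j=\infty.$$
Let $\mathscr J=\{j:\tau_j\ge2^{-j/2}\}$. Then $\sum_{j\in\mathscr J}\tau_j=\infty$. For $j\in\mathscr J$ we abbreviate $u=2^j$, $\tau=\tau_j$ and $n=\sqrt{u/\tau}$. Then
\begin{equation}\label{sc}
u^{1/2}\le n\le u^{3/4},\qquad\tau\,m(2u)\le n,\qquad m(2u)\le u^{5/4}.
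\end{equation}

Call a jump large if $|z|>\e^{-2u}$, and small otherwise. Almost surely, for all sufficiently large $j\in\mathscr J$, both noises have the following properties.
\begin{enumerate}
\item[(i)] Every subinterval of $[0,t]$ of length $\tau$ contains at most $20n$ large jumps.
\item[(ii)] The stochastic convolution of the compensated small jumps has norm at most $\e^{-u}$ throughout $[0,t]$.
\end{enumerate}
Indeed, the number of large jumps in an interval of length $2\tau$ is Poisson with mean at most $4n$. So (i) fails with probability at most $(1+t/\tau)\e^{-n}$. By Kotelenez's theorem for contraction semigroups \cite{Ko}, the stochastic convolutions have c\`adl\`ag versions, and (ii) fails with probability at most
$$Ct\,\e^{2u}\int_{|z|\le\e^{-2u}}z^2\,\Pi(\dd z)\le Ct\,\e^{-2u}m(2u).$$
Both bounds are summable over $\mathscr J$ by \eqref{sc}, and the Borel--Cantelli lemma applies.

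The rest of the argument is deterministic. Let $v=X-X'$, which is c\`adl\`ag, and let $V=1+\sup_{s\le t}\|v_s\|$. Fix $c$ by $2c\cdot162^2=1/8$. We prove the following for all sufficiently large $j\in\mathscr J$:
\begin{equation}\label{back}
\begin{gathered}
\text{if }s\in[\tau,t]\text{ and }\|v_s\|\le\e^{-u},\text{ then}\\
\|v_{s'}\|\le\e^{-u/2}\text{ for some }s'\in[s-2c\tau,s-c\tau].
\end{gathered}
\end{equation}

\emph{Step 2: an approximation with few sign changes.} The compensators of the large jumps cancel in $v$. By (ii), $v$ is therefore within $2\e^{-u}$ of a solution of the heat equation whose only sources are the large jumps of the two noises, taken with opposite signs. At time $s-\tau$, replace this solution by its projection onto the modes $k\le2n$. Let $w$ be the resulting solution on $[s-\tau,s]$.

After a further time $\tau/2$, the discarded modes have norm at most $V\e^{-2n^2\tau}=V\e^{-2u}$. Hence
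\begin{equation}\label{ap}
\|w_r-v_r\|\le3\e^{-u},\qquad r\in[s-\tau/2,s].
\end{equation}
By (i), $w$ has at most $160n$ point sources on $\TT$. Since $\tau/n\ge u^{-5/4}$, we can choose $s'$ such that the interval $[s'-u^{-2},s']$ lies in $[s-2c\tau,s-c\tau]$ and contains no source time. Then
$$g:=w_{s'}=T_{u^{-2}}w_{s'-u^{-2}}$$
is smooth. By (S1) and (S2), $g\in\mathscr S_{\lfloor2n\rfloor+k_1}$, where $k_1$ is the number of sources before $s'$.

Apply Lemma \ref{L10} with $b=s-s'$. The pairs $(b_i,y_i)$ describe the sources in $(s',s]$, the $i$-th of which acts at time $s-b_i$ and position $y_i$. We obtain $f$ of degree at most $D=\lfloor162n\rfloor$. Normalize it so that $F=T_bf$ has $\|F\|_\infty=1$. Then $\|f\|_{L^2}\le C\e^{bD^2}\le C\e^{u/8}$. The later sources do not contribute to the pairing of $w_s$ with $f$. So, by \eqref{ap},
\begin{equation}\label{up}
\int_\TT|Fg|=\int_\TT Fg=\int_\TT f\,\dd w_s\le CD\|f\|_{L^2}\|w_s\|\le\e^{-3u/4}.
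\end{equation}

\emph{Step 3: smallness of $g$.} Suppose that $\|g\|_\infty\ge\e^{-2u/3}$. The part of $g$ with frequencies above $u^2$ has $C^1$ norm at most
$$CV\sum_{k>u^2}k^2\e^{-k^2/u^2}\le\e^{-u}.$$
Bernstein's inequality for the remaining part gives $\|g'\|_\infty\le3u^2\|g\|_\infty$. Thus $|g|\ge\|g\|_\infty/2$ on an arc of length $1/(3u^2)$.

The Tur\'an--Nazarov inequality \cite{Na} gives $\|F\|_\infty\le(C/|I|)^{2D}\sup_I|F|$ for every set $I\subset\TT$ of positive measure. Hence $|F|\ge(C'u^2)^{-2D}$ outside a set of measure at most $1/(6u^2)$. By \eqref{sc} we have $D\log u=o(u)$, so
$$\int_\TT|Fg|\ge\frac{(C'u^2)^{-2D}}{12u^2}\,\e^{-2u/3}=\e^{-2u/3-o(u)}.$$
This contradicts \eqref{up} for large $j$. Therefore $\|g\|_\infty<\e^{-2u/3}$, and \eqref{back} follows from \eqref{ap}. All the thresholds on $j$ are independent of $s$.

\emph{Step 4: iteration.} Suppose that $v_t=0$. Fix $s_0\in[0,t)$ and a large $j_0$, and choose $j_1$ such that
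$$c\sum_{j\in\mathscr J\cap[j_0,j_1]}\tau_j>t.$$
Start from $s=t$ and run through the indices $j\in\mathscr J\cap[j_0,j_1]$ in decreasing order. As long as $s\ge s_0+\tau_j$, apply \eqref{back} and replace $s$ by $s'$. The conclusion of each step implies the smallness required at the next one, and $s$ stays at least $s_0$.

By the choice of $j_1$, the procedure must stop at some $j\ge j_0$. There $s\in[s_0,s_0+\tau_j)$ and $\|v_s\|\le\e^{-2^j}$. Letting $j_0\to\infty$ and using right continuity, we get $v_{s_0}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (2)]
If $P_t(x,\cdot)$ and $P_t(x',\cdot)$ are not mutually singular, couple the terminal values so that they agree with positive probability. Sample each Poisson random measure from its conditional law given the corresponding terminal value. Theorem \ref{T9} then gives $x=x'$.
\end{proof}

\section{Two classes of examples}

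\subsection{Densities with respect to a Gaussian measure}

We take the model of \cite[Section 5.2]{WW}. Let $\BB$ be a Hilbert space with orthonormal basis $(e_k)_{k\ge1}$, and let $d,\delta>0$. Let $Ae_k=-k^{2/d}e_k$, and let $\mu=\mathcal N(0,Q)$ with $Qe_k=k^{-1-\delta}e_k$. For $0<a<\delta/(1+\delta)$ define the radial function
$$\rho_0(z)=\int_1^\infty\frac{\e^{-\theta\|z\|^2/2}}{\mu(\e^{-\theta\|\cdot\|^2/2})}\,\theta^{a-1}\,\dd\theta.$$

\begin{prp}\label{P11}
The measure $\nu=\rho_0\,\mu$ is a L\'evy measure on $\BB$. For the pure jump noise with this L\'evy measure, there are $C,\gamma>0$ such that $\|\nabla P_t\|_\infty\le Ct^{-\gamma}$ for $t\in(0,1]$.
\end{prp}

\begin{proof}
We have $\nu=\int_1^\infty\mathcal N(0,(Q^{-1}+\theta)^{-1})\,\theta^{a-1}\dd\theta$. Since $\sum_k(k^{1+\delta}+\theta)^{-1}\le C\theta^{-\delta/(1+\delta)}$, the integral $\int\|z\|^2\nu(\dd z)$ is finite. From $(Q^{-1}+\theta)^{-1}\ge Q/(2\theta)$ we get
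$$\re\psi(\xi)\ge\int_1^\infty\big(1-\e^{-\|Q^{1/2}\xi\|^2/(4\theta)}\big)\theta^{a-1}\dd\theta\ge c\|Q^{1/2}\xi\|^{2a}-C.$$
Moreover, $\|T_t\xi\|\le Ct^{-d(1+\delta)/4}\|Q^{1/2}T_s\xi\|$ for $s\le t/2$. Integration over $s\in[0,t/2]$ gives condition (c) of Theorem \ref{T1}.
\end{proof}

Thus a non-cylindrical noise in the class of \cite{WW} can have a finite uniform gradient.

\subsection{Null controllable systems}

Let $\Gamma$ be a bounded operator from a Hilbert space into $\BB$. Null controllability of $(A,\Gamma)$ by $L^2$ controls, with cost $\e^{Ct^{-\gamma}}$, is equivalent to
\begin{equation}\label{nc}
\|T_t^*\xi\|\le\e^{Ct^{-\gamma}}\Big(\int_0^t|\Gamma^*T_s^*\xi|^2\,\dd s\Big)^{1/2},\qquad t\in(0,1],\ \xi\in\BB'.
\end{equation}
For example, this holds with $\gamma=1$ for the Dirichlet heat equation on a smooth bounded domain in any dimension, controlled from any non-empty open subset; see \cite{FI}.

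\begin{prp}\label{P12}
Assume \eqref{nc}. Suppose that $\re\psi(\xi)\ge c|\Gamma^*\xi|^\alpha-C$ for some $\alpha\in(0,2)$, $c,C>0$ and all $\xi\in\BB'$. Then $\|\nabla P_t\|_\infty\le\e^{C't^{-\gamma}}$ for some $C'>0$ and all $t\in(0,1]$.
\end{prp}

\begin{proof}
Put
$$I=\int_0^t|\Gamma^*T_s^*\xi|^\alpha\,\dd s,\qquad a_j=\|T_{t/(j+1)}^*\xi\|.$$
On the interval $[t/(j+2),t/(j+1)]$ we have $|\Gamma^*T_s^*\xi|\le Ca_{j+1}$. Applying \eqref{nc} on this interval gives
$$a_j\le\e^{C(j+2)^{2\gamma}t^{-\gamma}}a_{j+1}^{1-\alpha/2}I^{1/2}.$$
The $a_j$ are bounded, so iteration yields $a_0\le\e^{Ct^{-\gamma}}I^{1/\alpha}$. Since $I\le C(1+\Psi_t(\xi))$, inequality \eqref{O} holds, and Theorem \ref{T1}(2) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dA} A. de Acosta, \emph{Exponential moments of vector valued random series and triangular arrays,} Ann. Probab. 8(1980), 381--389.

\bibitem{AE} J. Apraiz, L. Escauriaza, \emph{Null-control and measurable sets,} ESAIM Control Optim. Calc. Var. 19(2013), 239--254.

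\bibitem{AEWZ} J. Apraiz, L. Escauriaza, G. Wang, C. Zhang, \emph{Observability inequalities and measurable sets,} J. Eur. Math. Soc. 16(2014), 2433--2475.

\bibitem{BBGO} A. Benabdallah, F. Boyer, M. Gonz\'alez-Burgos, G. Olive, \emph{Sharp estimates of the one-dimensional boundary control cost for parabolic systems and application to the $N$-dimensional boundary null controllability in cylindrical domains,} SIAM J. Control Optim. 52(2014), 2970--3001.

\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin, \emph{Disorder, entropy and harmonic functions,} Ann. Probab. 43(2015), 2332--2373.

\bibitem{BK} S. V. Bodnarchuk, A. M. Kulik, \emph{Conditions for existence and smoothness of the distribution density for an Ornstein--Uhlenbeck process with L\'evy noise,} arXiv:0806.0442.

\bibitem{Bo} A. Bondi, \emph{Smoothing effect and derivative formulas for Ornstein--Uhlenbeck processes driven by subordinated cylindrical Brownian noises,} arXiv:2101.06493.

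\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions,} Cambridge University Press, Cambridge, 1992.

\bibitem{DL} R. A. DeVore, G. G. Lorentz, \emph{Constructive Approximation,} Springer, Berlin, 1993.

\bibitem{EK} A. Erschler, A. Karlsson, \emph{Homomorphisms to $\R$ constructed from random walks,} Ann. Inst. Fourier 60(2010), 2095--2113.

\bibitem{FI} A. V. Fursikov, O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations,} Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{HW} P. Hartman, A. Wintner, \emph{On the infinitesimal generators of integral convolutions,} Amer. J. Math. 64(1942), 273--298.

\bibitem{HR} E. Hausenblas, P. A. Razafimandimby, \emph{Controllability and qualitative properties of the solutions to SPDEs driven by boundary L\'evy noise,} arXiv:1207.2603.

\bibitem{Ko} P. Kotelenez, \emph{A submartingale type inequality with applications to stochastic evolution equations,} Stochastics 8(1982), 139--151.

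\bibitem{LW} T. L. Lai, C. Z. Wei, \emph{Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems,} Ann. Statist. 10(1982), 154--166.

\bibitem{LeR} G. Lebeau, L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur,} Comm. Partial Differential Equations 20(1995), 335--356.

\bibitem{Li} W. Linde, \emph{Probability in Banach Spaces: Stable and Infinitely Divisible Distributions,} Wiley, Chichester, 1986.

\bibitem{LR} A. Lunardi, M. R\"ockner, \emph{Schauder theorems for a class of (pseudo-)differential operators on finite- and infinite-dimensional state spaces,} J. London Math. Soc. 104(2021), 492--540.

\bibitem{Na} F. L. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type,} St. Petersburg Math. J. 5(1994), 663--717.

\bibitem{NS} I. Nourdin, T. Simon, \emph{On the absolute continuity of L\'evy processes with drift,} Ann. Probab. 34(2006), 1035--1051.

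\bibitem{Po} G. P\'olya, \emph{Qualitatives \"uber W\"armeausgleich,} Z. Angew. Math. Mech. 13(1933), 125--128.

\bibitem{PZ} E. Priola, J. Zabczyk, \emph{Structural properties of semilinear SPDEs driven by cylindrical stable processes,} Probab. Theory Relat. Fields 149(2011), 97--137.

\bibitem{RW} M. R\"ockner, F.-Y. Wang, \emph{Harnack and functional inequalities for generalized Mehler semigroups,} J. Funct. Anal. 203(2003), 237--261.

\bibitem{SSW} R. L. Schilling, P. Sztonyk, J. Wang, \emph{Coupling property and gradient estimates of L\'evy processes via the symbol,} Bernoulli 18(2012), 1128--1149.

\bibitem{Si} T. Simon, \emph{On the absolute continuity of multidimensional Ornstein--Uhlenbeck processes,} arXiv:0908.3736.

\bibitem{WW} F.-Y. Wang, J. Wang, \emph{Coupling and strong Feller for jump processes on Banach spaces,} arXiv:1111.3795.

\bibitem{JW} J. Wang, \emph{Linear evolution equations with cylindrical L\'evy noise: gradient estimates and exponential ergodicity,} arXiv:1501.06131.

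\bibitem{Zh} X. Zhang, \emph{Derivative formula and gradient estimate for SDEs driven by $\alpha$-stable processes,} arXiv:1204.2630.

\end{thebibliography}
\end{document}
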